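\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{Problem}{Moments Finiteness Problem}
\theoremstyle{definition}
\newtheorem{D}[Th]{Definition}
\newtheorem{E}[Th]{Example}

\begin{document}

\title[Moments Finiteness Problem]{Moments Finiteness Problem and Functions with a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of A.~Brudnyi's effective finiteness theorems for moments of closed Lipschitz paths in a Lipschitz triangulable curve $\Gamma\subset\R^n$. The planar and the multidimensional theorems follow, with smaller bounds, from one elementary inequality for periodic functions. No approximation theorem is used.
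\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=(g_1,\dots,g_n):[a,b]\to\R^n$ be a Lipschitz path.

\begin{D}
The \emph{moments} of $G$ are the integrals
\[
\int_a^b g_1(t)^{d_1}\cdots g_n(t)^{d_n}g_s'(t)\,dt=\int_G x_1^{d_1}\cdots x_n^{d_n}\,dx_s,
\]
where $d_j\in\Z_+$ and $1\le s\le n$. The sum $d_1+\dots+d_n$ is the \emph{degree} of the moment.
\end{D}

These integrals arise in the center problem for the equation
\begin{equation}\label{ode}
\frac{dv}{dt}=\sum_{j=1}^n g_j'\,v^{j+1},
\end{equation}
which asks when all small solutions satisfy $v(a)=v(b)$. This happens if all iterated integrals of the coefficients vanish, and the center is then called \emph{universal}. For analytic $G$, universal centers are characterized by the vanishing of all moments, see \cite[Sec.~4]{B2}. One would like to test only finitely many of them.

\begin{Problem}
Given a curve $\Gamma\subset\R^n$, find $N$ such that, for Lipschitz paths in $\Gamma$, the vanishing of the moments of degree at most $N$ forces all moments to vanish.
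\end{Problem}

The moments of degree zero vanish exactly when the path is closed, so only closed paths need to be considered.

Cima, Gasull and Ma\~nosas \cite{CGM} obtained explicit bounds of this kind for pairs of polynomials or trigonometric polynomials of given degree. The relation between moments and the topology of the image of a path was developed in \cite{B1}, \cite{BY}. For Lipschitz triangulable $\Gamma$, Brudnyi \cite[Th.~2.3, Th.~3.4]{B2} solved the problem with bounds expressed through the geometry of $\Gamma$. His proofs, the only ones known to us, quote a Jackson-type theorem, extend it to several variables, apply it to signed sums of distance functions, and compare the integrals of these sums with the approximation errors.

In this paper we prove both theorems without approximating any function. From a nonzero cycle whose first moments vanish we build a function on the torus that has no low frequencies and is positive near the origin. A single integration shows that such a function cannot exist (Lemma~\ref{gap}). In the plane the function is just the winding number of the cycle in trigonometric coordinates, centered where it is largest. The bounds also improve: areas disappear from the planar one, and the factor $nL/l$ in the multidimensional one is replaced by its square root.

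We take from \cite{B2} the passage to homology, the use of Green's formula and of the substitution $x=\cos\theta$, and, in Section~\ref{secn}, the idea of matching the signs of a test form to those of the cycle. All the steps needed are proved below. Lemma~\ref{gap} is a form of the classical principle that a function with a spectral gap must oscillate, see, e.g., \cite{EN}, \cite{KO}. The weight in its proof is the Fej\'er--Korovkin kernel \cite{F}, \cite{K}, which also gives a standard proof of Jackson's theorem. Our contribution is the direct reduction of both finiteness theorems to this lemma.

\section{Moments Finiteness Problem for $n=2$}

We begin with notation valid in every dimension. Throughout, $\Gamma\subset\R^n$ is a connected \emph{Lipschitz triangulable curve}. Thus $\Gamma$ is a union of finitely many arcs, called edges, any two of which share at most an endpoint, and each edge has a bijective Lipschitz parametrization by $[0,1]$ whose inverse is locally Lipschitz away from the endpoints.

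Let $m$ be the rank of $H_1(\Gamma)$. If $m=0$, all moments of closed paths vanish by \eqref{hom} below, so we assume that $m\ge1$. Fix simple closed Lipschitz curves $\ell_1,\dots,\ell_m$ forming a basis of $H_1(\Gamma)$, and let $C$ be their union. All squares and cubes have sides parallel to the axes, and their \emph{radius} is half the sidelength.

\begin{D}
A family of moments is \emph{determining} for $\Gamma$ if it contains $m$ moments of which every moment is a real linear combination, with the same coefficients for all closed Lipschitz paths in $\Gamma$.
\end{D}

Now let $n=2$. Orient $\ell_j$ counterclockwise, let $D_j$ be the domain it bounds, and put $S:=(D_1\cup\dots\cup D_m)\setminus C$. Let $r_\Gamma$ be the largest number such that every component of $S$ contains an open square of sidelength $r_\Gamma$. Let $d_\Gamma$ be the radius of a smallest closed square $Q$ containing $S$. For $N\in\Z_+$ consider the family
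\begin{equation}\label{fam2}
\int_G x_1^{d_1}x_2^{d_2}\,dx_2,\qquad \max\{d_1-1,d_2\}\le N.
\end{equation}

\begin{Th}\label{plane}
The family \eqref{fam2} is determining for $\Gamma$ when
\[
N=\left\lfloor 4\pi\,\frac{d_\Gamma}{r_\Gamma}\right\rfloor .
\]
Every $N$ for which it is determining satisfies $N\ge\sqrt m-1$, and hence $N\ge\lfloor\sqrt m-\frac12\rfloor$.
\end{Th}

This contains \cite[Th.~2.3]{B2}, where the upper bound is
\[
\left\lfloor\frac{27\pi}{2}\,\frac{A_\Gamma d_\Gamma}{r_\Gamma^3}\right\rfloor+1
\]
and $A_\Gamma\ge r_\Gamma^2$ is the largest area of a component of $S$.

\begin{E}
For the grid dividing $[-1,1]^2$ into $k^2$ equal squares, cf.\ \cite[Ex.~2.4]{B2}, the least admissible $N$ lies between $k-1$ and $2\pi k$. Let $k$ be even, and erase the grid lines inside the right half of the square. Both bounds of Theorem~\ref{plane} remain of order $k$, while the upper bound of \cite{B2} becomes of order $k^3$.
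\end{E}

\section{Moments Finiteness Problem for $n\ge3$}

Let $\mathcal T$ be a Lipschitz triangulation of $C$ with edges $\gamma_i=h_i([0,1])$, $1\le i\le k$. We impose the hypothesis of \cite[Sec.~3]{B2}:
\begin{itemize}
\item[($*$)] Each edge $\gamma_i$ contains the center of an open cube $K_i$ that meets no other edge, and these cubes are pairwise disjoint. The set $K_i\cap\gamma_i$ is connected, and some coordinate $x_{s_i}$ is injective on it.
\end{itemize}
We write $\lambda K_i$ for the concentric cube dilated by $\lambda$. Let $r_i$ be the radius of $K_i$, let $l_i>0$ be the linear measure of $x_{s_i}(\gamma_i\cap\frac12K_i)$, and let $L_i:=\int_0^1\|h_i'(t)\|_1\,dt$. Set
\[
r:=\min_i r_i,\qquad l:=\min_i l_i,\qquad L:=\max_i L_i .
\]
Here $d_\Gamma$ is the radius of a smallest closed cube $Q$ containing $C$. Consider the family
\begin{equation}\label{famn}
\int_G x_1^{d_1}\cdots x_n^{d_n}\,dx_s,\qquad \max_j d_j\le N,\quad 1\le s\le n.
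\end{equation}
The next result holds for $n=2$ as well.

\begin{Th}\label{space}
Under condition {\rm($*$)}, the family \eqref{famn} is determining for $\Gamma$ when
\[
N=\left\lfloor 4\pi\,\frac{d_\Gamma}{r}\sqrt{\frac{nL}{l}}\right\rfloor .
\]
Every $N$ for which it is determining satisfies $N\ge\max\{\sqrt[n]{m/n}-1,\,1\}$.
\end{Th}

This contains \cite[Th.~3.4]{B2}, where the upper bound is $\lfloor 2\pi nLd_\Gamma/(rl)\rfloor+1$. Indeed, $C$ is a union of simple closed curves, so both endpoints of $\gamma_i$ belong to other edges and lie outside $K_i$. As $\gamma_i$ passes through the center of $K_i$, we have $L_i\ge2r_i\ge2l_i$. Hence $nL/l\ge4$, which gives $4\pi\sqrt{nL/l}\le2\pi nL/l$.

\section{Application to Center Problem for ODEs}

Let $G$ be nonconstant and analytic near $[a,b]$, with $G(a)=0$. By \cite[Th.~4.1, Th.~4.2]{B2}, its image $\Gamma$ is Lipschitz triangulable, and \eqref{ode} has a universal center if and only if all moments of $G$ vanish. Combining this with our theorems, whose proofs do not depend on it, we obtain the following test.

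\begin{Cor}
Let $G$ be as above, with $G(b)=0$ and $m\ge1$. If $n=2$, equation \eqref{ode} has a universal center if and only if the moments \eqref{fam2} vanish, with $N$ as in Theorem~\ref{plane}. If $n\ge3$ and {\rm($*$)} holds, the same is true of the moments \eqref{famn}, with $N$ as in Theorem~\ref{space}.
\end{Cor}

\section{Functions with a Spectral Gap}

Let $\T:=\R/2\pi\Z$. For $z\in\T^n$ put
\[
\rho(z):=\Bigl(\sum_{s=1}^n|e^{\ii z_s}-1|^2\Bigr)^{1/2}.
\]

\begin{Lm}\label{gap}
Let $f$ be a bounded measurable function on $\T^n$ orthogonal to all products $\prod_s\cos\nu_sz_s$ with integers $0\le\nu_s\le N$. If $f\ge\alpha-\beta\rho^2$ for some $\alpha,\beta>0$, then
\[
N+2<\pi\sqrt{n\beta/\alpha}.
\]
\end{Lm}

\begin{proof}
Put $q:=N+2$, $\xi_j:=\sin(\pi j/q)$ and $p(t):=\sum_{j=1}^{q-1}\xi_je^{\ii jt}$. Then $|p|^2$ is a cosine polynomial of degree $N$. Since $\xi_0=\xi_q=0$ and $\xi_{j-1}+\xi_{j+1}=2\xi_j\cos\frac\pi q$, Parseval's identity gives
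\[
\frac{\int_\T|e^{\ii t}-1|^2|p(t)|^2\,dt}{\int_\T|p(t)|^2\,dt}
=\frac{\sum_{j=1}^{q}(\xi_j-\xi_{j-1})^2}{\sum_{j=1}^{q-1}\xi_j^2}
=2-2\cos\frac\pi q<\frac{\pi^2}{q^2}.
\]
Hence, for $\Phi(z):=\prod_s|p(z_s)|^2$,
\[
0=\int f\Phi\ge\int(\alpha-\beta\rho^2)\Phi>\Bigl(\alpha-\frac{n\beta\pi^2}{q^2}\Bigr)\int\Phi .\qedhere
\]
\end{proof}

To apply the lemma, write a point $x\in[-1,1]^n$ as $x=\cos\theta$ coordinatewise, with $\theta\in[0,\pi]^n$, and put $x^z:=\cos(\theta+z)$ for $z\in\T^n$. Taking real parts of $e^{\ii\theta_s}(e^{\ii z_s}-1)$, we see that
\begin{equation}\label{shift}
\|x^z-x\|_\infty\le\rho(z).
\end{equation}
We denote by $\mathcal P_N$ the space of polynomials of degree at most $N$ in each variable. It is invariant under translations and dilations.

\section{Proof of Theorem \ref{plane}}

\subsection{Moments as Linear Functionals}\label{lin}
In this subsection $n$ is arbitrary. Let $H:=H_1(\Gamma,\R)$. An element $\sigma=\sum\lambda_j\ell_j$ of $H$ is also a real combination $\sum c_i\gamma_i$ of the oriented edges of a triangulation of $C$, and forms are integrated over $\sigma$ by linearity. For a closed Lipschitz path $G$ with class $[G]\in H$ and a smooth $1$-form $\omega$,
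\begin{equation}\label{hom}
\int_G\omega=\int_{[G]}\omega .
\end{equation}
To check this standard fact, we may assume that $G$ starts at a vertex; if it meets none, it stays in one edge and both sides are zero. We have $G'=0$ almost everywhere on the preimage of the vertices. Each complementary interval is mapped into one edge. By a change of variable, it contributes the integral of $\omega$ over that edge, with the appropriate sign, if $G$ crosses the edge, and zero otherwise. There are finitely many crossings, and their signed numbers are the coefficients of $[G]$.

Thus moments are linear functionals on the $m$-dimensional space $H$, which is spanned by classes of closed paths. If the members of a family have no common zero $\sigma\ne0$, they span $H^*$ and so contain a basis of it. Such a family is determining. Once one such family is known, every determining family must span $H^*$ as well, and so has at least $m$ members that are nonzero on $H$.

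\subsection{Proof of the Theorem}
Suppose that the moments \eqref{fam2} vanish at some $\sigma=\sum\lambda_j\ell_j\ne0$. Let $w$ be the winding number of $\sigma$, that is, $w:=\sum\lambda_j\mathbf 1_{D_j}$ on $S$ and $w:=0$ elsewhere. It is constant on each component of $S$. Green's formula for rectifiable Jordan curves \cite[Ch.~10]{A} gives $\int_\sigma\omega=\int_{\R^2}w\,d\omega$ for smooth $1$-forms $\omega$. Therefore $w$ is orthogonal to $\mathcal P_N$. Also $w\not\equiv0$. Otherwise the vector measure $\omega\mapsto\int_\sigma\omega$ would vanish, whereas its value on an edge $\gamma_i$ with $c_i\ne0$ is $c_i$ times the difference of the endpoints.

After a translation and a dilation, $Q=[-1,1]^2$ and $d_\Gamma=1$. After multiplying $\sigma$ by a constant, $|w|\le1$ everywhere and $w=1$ on an open square $R\subset Q$ of sidelength $r_\Gamma$. Define
\[
W(\theta):=w(\cos\theta_1,\cos\theta_2)\,\sgn(\sin\theta_1\sin\theta_2),\qquad\theta\in\T^2 .
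\]
This function is odd in each variable. With the Chebyshev polynomials $U_{j-1}(\cos t)=\sin jt/\sin t$, we have, for $1\le j,k\le N+1$,
\[
\int_{\T^2}W(\theta)\sin j\theta_1\sin k\theta_2\,d\theta=4\int_Qw(x)\,U_{j-1}(x_1)U_{k-1}(x_2)\,dx=0 .
\]
So $W$ is orthogonal to all trigonometric polynomials of degree at most $N$ in each variable. The same holds for $f(z):=W(\theta^0+z)$, where $\theta^0\in(0,\pi)^2$ is such that $\cos\theta^0$ is the center of $R$.

On the connected set $\{\rho<r_\Gamma/2\}$, the point $\cos(\theta^0+z)$ stays in $R\subset(-1,1)^2$ by \eqref{shift}. Hence both sines stay positive, and $f=1$ there. Elsewhere $f\ge-1$. Thus $f\ge1-8\rho^2/r_\Gamma^2$, and Lemma~\ref{gap} yields
\[
N+2<4\pi/r_\Gamma .
\]
This fails for the $N$ of the theorem, so the family is determining by Section~\ref{lin}.

For the lower bound, note that the forms in \eqref{fam2} with $d_1=0$ are exact. There are $(N+1)^2$ others, so a determining family has $(N+1)^2\ge m$. \qed

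\section{Proof of Theorem \ref{space}}\label{secn}

Again we may assume that $Q=[-1,1]^n$ and $d_\Gamma=1$. Orient each $\gamma_i$ so that $x_{s_i}$ increases along the arc $K_i\cap\gamma_i$. Suppose that the moments \eqref{famn} vanish at some $\sigma=\sum c_i\gamma_i$ with $\sum|c_i|=1$. Let $\chi_i$ be the indicator function of $\frac34K_i$, and define
\[
\omega_z:=\sum_{i=1}^k\sgn(c_i)\,\chi_i(x^z)\,dx_{s_i},\qquad f(z):=\int_\sigma\omega_z,\qquad z\in\T^n .
\]

First we check that $f$ has a spectral gap. Put $\eta=\theta+z$ and expand $\cos\nu_s(\eta_s-\theta_s)$. The sine terms drop out because $\chi_i(\cos\eta)$ is even in each variable, and so
\[
\int_{\T^n}\chi_i(x^z)\prod_s\cos\nu_sz_s\,dz
=\Bigl(\int_{\T^n}\chi_i(\cos\eta)\prod_s\cos\nu_s\eta_s\,d\eta\Bigr)\prod_s\cos\nu_s\theta_s .
\]
If all $\nu_s\le N$, the right side belongs to $\mathcal P_N$ as a function of $x=\cos\theta$. By Fubini's theorem and the assumption on $\sigma$, the function $f$ is orthogonal to $\prod_s\cos\nu_sz_s$.

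Next we bound $f$ from below. We have $f=\sum_{c_j\ne0}|c_j|I_j$, where $I_j(z):=\sgn(c_j)\int_{\gamma_j}\omega_z$. Put $\gamma_j^*:=\gamma_j\cap\frac12K_j$, so that $\int_{\gamma_j^*}dx_{s_j}=l_j$. From \eqref{shift} and ($*$) we get three estimates.
\begin{itemize}
\item[(i)] For every $z$, at most one term of $\omega_z$ is nonzero at any point. So the integrand is bounded by the $\ell^1$ length element, and $I_j\ge-L$.
\item[(ii)] If $\rho(z)<r/2$, then $x^z\in K_j$ for $x\in\gamma_j^*$, so $\gamma_j^*$ contributes a nonnegative amount. The rest of $\gamma_j$ has $\ell^1$ length at most $L_j-l_j$. Hence $I_j\ge l-L$.
\item[(iii)] If $\rho(z)<r/4$, then $\chi_i(x^z)=0$ for $x\notin K_i$. So only the $j$th term of $\omega_z$ survives on $\gamma_j$, and only on $K_j\cap\gamma_j$, where $dx_{s_j}\ge0$. Moreover $\chi_j(x^z)=1$ on $\gamma_j^*$. Hence $I_j\ge l$.
\end{itemize}
Since $l\le L$, these give $I_j\ge l-16L\rho^2/r^2$ on all of $\T^n$. The same bound holds for the average $f$, and Lemma~\ref{gap} yields
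\[
N+2<\frac{4\pi}{r}\sqrt{\frac{nL}{l}} .
\]
This fails for the $N$ of the theorem, so the family is determining by Section~\ref{lin}.

Finally, \eqref{famn} has $n(N+1)^n$ members, and for $N=0$ they all vanish on $H$. So a determining family has $n(N+1)^n\ge m$ and $N\ge1$. \qed

\end{document}
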